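\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dg}{\mathrm{d}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
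\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tRe}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Enhanced critical temperatures of multi-band superconductors at every coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the critical temperature of the multi-band BCS model responds to a small inter-band coupling, without assuming that the interaction is weak. If the decoupled system has a positive critical temperature, the increase is linear, quadratic or zero, with explicit coefficients. For Sommerfeld bands, a unique continuation argument excludes the last case unless the strongest bands are not coupled at all. For general analytic dispersion relations we show that it can occur. At weak coupling we prove a formula that is uniform for bounded relative inter-band coupling and needs no moment condition, and we expand the critical temperature to all orders. These results extend a theorem of Henheik, Langmann and Lauritsen, and correct it for bands that are equally strong only to leading order.
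\end{abstract}

\section{Introduction and main results}

The theory of Bardeen, Cooper and Schrieffer (BCS) \cite{BCS} was extended to metals with several conduction bands by Suhl, Matthias and Walker \cite{SMW} and by Moskalenko \cite{Mos}. Kondo \cite{Kon} observed that the scattering of Cooper pairs between bands raises the critical temperature $T_c$, whatever its sign. The effect has received much attention since the discovery of superconductivity in $\mathrm{MgB}_2$ \cite{Nag}; see, e.g., \cite{BMB}.

For one band, the mathematical theory rests on the linear criterion for $T_c$ from \cite{HHSS}. The weak coupling asymptotics were found to leading order in \cite{FHNS} and to second order in \cite{HS08}; see \cite{HLR} for low dimensions. The related eigenvalue problem for general Fermi surfaces is treated in \cite{HS10}, and Cuenin and Merz \cite{CM} removed the moment condition of that paper for smooth curved surfaces. In the physics literature, Langmann and Triola \cite{LT} gave a systematic expansion of the one-band $T_c$ in the coupling constant.

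For several bands, Yang \cite{Yang} studied the gap equation for a restricted class of interactions. The general model is due to Henheik, Langmann and Lauritsen \cite{HLL}. They multiply the intra-band interactions by $\lambda>0$ and the inter-band interactions by $\lambda\kappa$. They show that $T_c(\lambda,\kappa)\ge T_c(\lambda,0)$, with equality precisely on a bounded interval around $\kappa=0$, which may be a single point. Their main theorem\footnote{Theorem 1.6 of \cite{HLL}. All our references are to the arXiv version. We have not compared it with the journal version.} concerns small $\lambda$ and small $\kappa$, and assumes that the interaction has a finite second moment. It states that
\begin{equation}\label{eq:HLL}
\log\frac{T_c(\lambda,\kappa)}{T_c(\lambda,0)}=
\begin{cases}
A_1^{\sgn\kappa}|\kappa|\lambda^{-1}+O(\kappa^2\lambda^{-1})+O(\kappa)&\text{in general},\\
A_2\kappa^2\lambda^{-1}+O(\kappa^3\lambda^{-1})+O(\kappa^2)&\text{if one band is strongest},
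\end{cases}
\end{equation}
with constants $A_1^\pm,A_2\ge0$. Higher orders in $\lambda$ and lattice models are left there as open problems. In this paper we prove the following.

\begin{description}
\item[Theorem \ref{thm:all}.] For \emph{every} $\lambda$ with $T_c(\lambda,0)>0$, the enhancement is linear, quadratic or zero for small $\kappa$. No moment condition and no regularity of the Fermi surface is needed.
\item[Theorem \ref{thm:strict}.] If the strongest bands are coupled to other bands, the third case does not occur for elliptic polynomial dispersion relations at any $\lambda$, nor for general ones at small $\lambda$. Without either restriction it can occur.
\item[Theorem \ref{thm:weak}.] For small $\lambda$, one formula covers all bounded $\kappa$, without a moment condition. It contains a detuning term that is absent from \eqref{eq:HLL}. Without this term, the first line of \eqref{eq:HLL} is false in general (Example \ref{ex:cross}).
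\item[Theorem \ref{thm:series}.] If the interaction has a moment of some positive order, then $\log T_c$ equals a convergent Laurent series in $\lambda$, up to an exponentially small error.
\end{description}
Theorems \ref{thm:all}, \ref{thm:weak} and \ref{thm:series} also hold on lattices (Remark \ref{rem:lattice}).

At weak coupling we use the reduction to the Fermi surface from \cite{FHNS,HS08,HS10}, which also underlies \cite{HLL}. That an $o(\log(1/T))$ bound on the regular part suffices at leading order was exploited in \cite{CM}. We add a bound on its \emph{temperature derivative}, which gives errors that vanish with $\kappa$. The link between strict monotonicity of eigenvalues and unique continuation is classical \cite{dFG}. Our Lemma \ref{lem:ucp} is in the spirit of the anti-locality of $\sqrt{m^2-\Delta}$ \cite{SG}.

\medskip
\noindent\textit{Structure of the paper.}
Section \ref{sec:model} recalls the model and Section \ref{sec:results} states the results. They are proved in Section \ref{sec:proofs}, except for one counterexample, which is constructed in Appendix \ref{app:threshold}. Our conventions are listed in Appendix \ref{app:notation}.

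\subsection{Multi-band model and critical temperature}\label{sec:model}

We consider $n$ bands in dimension $d\in\{1,2,3\}$. The next two assumptions are in force throughout.

\begin{assumption}[On the dispersion relations]\label{ass:disp}
Each $\epsilon_a:\R^d\to\R$ is measurable, locally bounded and even, and $\epsilon_a(p)\ge cp^2-C$.
\end{assumption}

\begin{assumption}[On the interaction]\label{ass:V}
The functions $V_{ab}=V_{ba}$ are real and even. They lie in $L^1(\R^d)\cap L^{p_V}(\R^d)$, where $p_V=1$ for $d=1$, $p_V>1$ for $d=2$, and $p_V=3/2$ for $d=3$.
\end{assumption}

Let $V^\dg$ and $V^\od$ be the diagonal and off-diagonal parts of the matrix $(V_{ab})$. We call band $a$ \emph{coupled} if $V_{ba}\not\equiv0$ for some $b\ne a$. With $k_T(e):=e/\tanh(e/2T)$ and $\epsilon:=\diag(\epsilon_a(-\ii\nabla))$, set
\begin{equation}\label{eq:H}
K_T:=k_T(\epsilon),\qquad H_T(\kappa):=K_T+\lambda V^\dg+\lambda\kappa V^\od .
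\end{equation}
This operator on $L^2(\R^d;\C^n)$ is defined as a quadratic form on the space $\cQ\subset H^1$ with norm $\ip{\psi}{(1+|\epsilon|)\psi}^{1/2}$. Its positivity decides whether the normal state minimizes the BCS functional \cite{HHSS,HLL}. As in \cite{HLL}, we therefore define
\begin{equation}\label{eq:Tc}
\boxed{T_c(\lambda,\kappa):=\inf\{T>0:H_T(\kappa)\ge0\}}\,.
\end{equation}
For singlet pairing one restricts all function spaces to even functions. Everything below holds with or without this restriction.

Let $T_{c,a}$ be the critical temperature of band $a$ alone, and put
\[
T_*:=T_c(\lambda,0)=\max_aT_{c,a}.
\]
If $T_*>0$, we call band $a$ \emph{dominant} if $T_{c,a}=T_*$. In that case the space of Cooper pair wave functions
\[
\cN:=\ker H_{T_*}(0)=\textstyle\bigoplus_a\cN_a
\]
is finite dimensional, and $\cN_a\neq\{0\}$ exactly for the dominant bands (Lemma \ref{lem:basic}).

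The last assumption is needed only at weak coupling.

\begin{assumption}[On the Fermi surfaces]\label{ass:FS}
Each $S_a:=\{\epsilon_a=0\}$ is non-empty. It has a compact neighborhood $\Omega_a$ on which $\epsilon_a$ is $C^2$ with $\nabla\epsilon_a\ne0$, and $\inf_{p\notin\Omega_a}|\epsilon_a(p)|>0$.
\end{assumption}

The last condition is automatic for continuous $\epsilon_a$. It is stated in \cite{HS10} and implicit in \cite{HLL}. Under Assumption \ref{ass:FS}, define $\fF:L^1(\R^d;\C^n)\to\bigoplus_aL^2(S_a)$ by
\[
(\fF\psi)_a:=\sqrt{2/|\nabla\epsilon_a|}\;\hat\psi_a\big|_{S_a}.
\]
The interaction on the Fermi surfaces is the compact self-adjoint operator
\[
\cV_\kappa:=\fF(V^\dg+\kappa V^\od)\fF^\dagger=\cV^\dg+\kappa\cV^\od,\qquad \fe(\kappa):=\inf\spec\cV_\kappa,\qquad\fe:=\fe(0).
\]
If $\fe<0$, let $P$ be the projection onto $\cL:=\ker(\cV^\dg-\fe)=\bigoplus_a\cL_a$. We call band $a$ \emph{leading} if $\cL_a\ne\{0\}$. A leading band need not be dominant, however small $\lambda$ is.

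\subsection{Main results}\label{sec:results}

We begin with the global shape of $\kappa\mapsto T_c$. Part (i) is a small refinement of \cite[Proposition 1.4]{HLL}.

\begin{prop}[Monotonicity and growth]\label{prop:mono}
Let $\lambda>0$.
\begin{enumerate}[(i)]
\item For $\kappa\in\R$ and $0\le t<1$ we have $T_c(\lambda,t\kappa)\le T_c(\lambda,\kappa)$. The inequality is strict if $T_c(\lambda,\kappa)>T_*$.
\item If $V^\od\not\equiv0$, then $\nu^\pm:=\sup\{\mp\ip{\psi}{V^\od\psi}:\psi\in\cQ,\ \|\psi\|_2=1\}\in(0,\infty]$, and $T_c(\lambda,\kappa)/|\kappa|\to\lambda\nu^\pm/2$ as $\kappa\to\pm\infty$.
\end{enumerate}
\end{prop}

If $T_*>0$, we introduce the bounded, strictly positive Fourier multiplier
\[
J:=T\partial_TK_T\big|_{T=T_*}=\frac{\epsilon^2}{2T_*\sinh^2(\epsilon/2T_*)}
\]
and, for $\alpha\in\cN$, the quadratic form
\[
\cR[\alpha]:=\sup_{\beta\in\cQ,\ \beta\perp\cN}\Big(2\tRe\ip{\beta}{V^\od\alpha}-\ip{\beta}{H_{T_*}(0)\beta}\Big).
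\]
Thus $\cR[\alpha]$ is the expectation of the reduced resolvent of $H_{T_*}(0)$ in $V^\od\alpha$.

\begin{thm}[Arbitrary coupling]\label{thm:all}
Let $\lambda>0$ be such that $T_*>0$. There is $\delta>0$ such that $\kappa\mapsto T_c(\lambda,\kappa)$ is given by a convergent power series on $[0,\delta)$, and by one on $(-\delta,0]$. Exactly one of the following holds, with error constants that may depend on $\lambda$.
\begin{enumerate}[(i)]
\item The quadratic form of $V^\od$ does not vanish on $\cN$. Then at least two bands are dominant, and
\[
\log\frac{T_c(\lambda,\kappa)}{T_c(\lambda,0)}=B_1^{\sgn\kappa}|\kappa|+O(\kappa^2),\qquad B_1^\pm:=\max_{0\ne\alpha\in\cN}\frac{\mp\lambda\ip{\alpha}{V^\od\alpha}}{\ip{\alpha}{J\alpha}}>0 .
\]
\item This form vanishes on $\cN$, but $V^\od\alpha\not\equiv0$ for some $\alpha\in\cN$. Then
\[
\log\frac{T_c(\lambda,\kappa)}{T_c(\lambda,0)}=B_2\kappa^2+O(|\kappa|^3),\qquad B_2:=\max_{0\ne\alpha\in\cN}\frac{\lambda^2\cR[\alpha]}{\ip{\alpha}{J\alpha}}>0 .
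\]
\item $V^\od\alpha\equiv0$ for all $\alpha\in\cN$. Then $T_c(\lambda,\kappa)=T_c(\lambda,0)$ for $|\kappa|<\delta$.
\end{enumerate}
\end{thm}

In case (iii), the inter-band coupling must exceed a threshold before it affects $T_c$. This happens trivially if no dominant band is coupled. The next theorem settles whether it can happen otherwise.

\begin{thm}[Absence of a threshold]\label{thm:strict}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose that the $\epsilon_a$ are elliptic polynomials, for example $\epsilon_a(p)=p^2/2m_a-\mu_a$. Let $\lambda>0$ be such that $T_*>0$. Then $T_c(\lambda,\kappa)>T_c(\lambda,0)$ for all $\kappa\ne0$ if and only if some dominant band is coupled.
\item Suppose that Assumption \ref{ass:FS} holds, that $\fe<0$, and that every leading band is coupled. Then there are $c,\lambda_0>0$ such that
\[
T_c(\lambda,\kappa)\ge(1+c\kappa^2)\,T_c(\lambda,0)>0\qquad\text{for }0<\lambda\le\lambda_0,\ |\kappa|\le1 .
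\]
\item For every $\lambda>0$ there is a two-band model in $d=1$ with $T_*>0$ whose dominant band is coupled, and for which $T_c(\lambda,\kappa)=T_c(\lambda,0)$ for small $|\kappa|$. The model satisfies Assumptions \ref{ass:disp}--\ref{ass:FS}, and its dispersion relations are real analytic and comparable to $p^2$ at infinity.
\end{enumerate}
\end{thm}

\begin{remark}[Qualitative interpretation]\label{rem:qual}
Consider Sommerfeld bands at any $\lambda$ with $T_*>0$, and suppose that a dominant band is coupled and $V^\od$ is bounded. By the three results above, $T_c$ is strictly increasing in $|\kappa|$ on each half-line, and
\[
c\,\Phi(\kappa)\le T_c(\lambda,\kappa)-T_c(\lambda,0)\le C\,\Phi(\kappa)\qquad\text{for all }\kappa\in\R .
\]
Here $\Phi(\kappa)=|\kappa|$ in case (i) of Theorem \ref{thm:all}, $\Phi(\kappa)=\min\{|\kappa|,\kappa^2\}$ otherwise, and $c,C$ depend on $\lambda$. The linear law requires two bands with \emph{exactly} the same critical temperature. Note also that Theorem \ref{thm:strict}(ii) gives an enhancement when $A_2=0$, where \eqref{eq:HLL} is inconclusive.
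\end{remark}

We turn to precise asymptotics at weak coupling, under Assumption \ref{ass:FS}. Put $w:=\sum_{a,b}|V_{ab}|$ and $v:=\sqrt w$. Let $U^\dg:=V^\dg/w$ and $U^\od:=V^\od/w$, set to zero where $w=0$, and
\begin{equation}\label{eq:defs}
U_\kappa:=U^\dg+\kappa U^\od,\quad F:=\fF v,\quad G_T:=vK_T^{-1}v,\quad M_T:=G_T-\log(1/T)F^*F .
\end{equation}
Then $\|U_\kappa\|\le1+|\kappa|$, $F$ is Hilbert--Schmidt, and $\cV_\kappa=FU_\kappa F^*$. We sometimes assume that
\begin{equation}\label{eq:moment}
\int_{\R^d}w(x)|x|^{2\theta}\ud x<\infty\qquad\text{for some }\theta\in(0,1].
\end{equation}
The hypothesis of \cite{HLL} is the case $\theta=1$. Under \eqref{eq:moment}, the limit $M:=\lim_{T\to0}M_T$ exists in norm (Lemma \ref{lem:lowT}). We then set $\cW_\kappa:=FU_\kappa MU_\kappa F^*$, which does not depend on the choice of the weight $w$. If $\fe(\kappa)<0$, we let $\fw(\kappa)$ be the maximum of $\ip{u}{\cW_\kappa u}$ over the normalized ground states $u$ of $\cV_\kappa$. Finally, for $\fe<0$ define the following operators on $\cL$:
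\[
\sA_1:=-\fe^{-2}P\cV^\od P,\qquad \sA_2:=\fe^{-2}P\cV^\od P^\perp(\cV^\dg-\fe)^{-1}P^\perp\cV^\od P .
\]

\begin{thm}[Weak coupling, uniformly in $\kappa$]\label{thm:weak}
Suppose that Assumption \ref{ass:FS} holds and $\fe<0$, and fix any $\kappa_0>0$. Let $j=1$. If only one band is leading, one may also take $j=2$.

For small $\lambda$ there are numbers $\eta=\eta(\lambda)$, tending to $0$ as $\lambda\to0$, and band-diagonal operators $\sD_\lambda\ge0$ on $\cL$, with $\lambda\|\sD_\lambda\|\le C\eta$ and $\dim\ker\sD_\lambda=\dim\cN\ge1$, such that the following holds. With $\tilde\fe(\kappa):=\inf\spec(\cV_\kappa+\lambda\fe^2\sD_\lambda P)$,
\begin{align}
\log\frac{T_c(\lambda,\kappa)}{T_c(\lambda,0)}
&=\frac1\lambda\Big(\frac1{\tilde\fe(\kappa)}-\frac1\fe\Big)+O\Big(\frac{\eta|\kappa|^j}{\lambda}\Big)\label{eq:uniform}\\
&=\max\spec\Big(\frac{\kappa^j}{\lambda}\sA_j-\sD_\lambda\Big)+O\Big(\frac{\eta|\kappa|^j+|\kappa|^{j+1}}{\lambda}\Big)\label{eq:cross}
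\end{align}
for all $|\kappa|\le\kappa_0$, with constants independent of $\lambda$ and $\kappa$.

Under \eqref{eq:moment} one can take $\eta=\lambda$, and $\sD_\lambda=\sD+O(\lambda)$ with $\sD:=\fe^{-2}(\fw(0)-P\cW_0P)$. If in addition $\dim\cL_a=1$, then $\sD$ acts on $\cL_a$ as the number $\lim_{\lambda\to0}\log(T_*/T_{c,a})$.
\end{thm}

We call $\sD_\lambda$ the \emph{detuning}. It vanishes if and only if $\dim\cN=\dim\cL$, for instance when $\dim\cL=1$. In that case, and under \eqref{eq:moment}, formula \eqref{eq:cross} reduces to \eqref{eq:HLL}, while \eqref{eq:uniform} removes the error terms $O(\kappa^2\lambda^{-1})$ and $O(\kappa^3\lambda^{-1})$. In general, still under \eqref{eq:moment}, the detuning contributes $O(1)$. So the leading terms of \eqref{eq:HLL}, when non-zero, are correct for $\lambda\ll|\kappa|^j\ll1$. For smaller $\kappa$ this can fail.

\begin{ex}[Crossover from quadratic to linear enhancement]\label{ex:cross}
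Let
\[
\epsilon_1(p)=p^2-1,\qquad\epsilon_2(p)=4(p^2-1),\qquad V(x)=-\ee^{-x^2}\begin{pmatrix}1&2\\2&4\end{pmatrix}.
\]
The four blocks of $\cV_1$ are equal and have a strictly negative, rotation invariant kernel. By the Perron--Frobenius theorem, $\fe<0$ and $\cL_1$, $\cL_2$ both consist of the constants. Hence both bands are leading, and $\sA_1=|\fe|^{-1}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

On the other hand, $k_T(\epsilon_2)+\lambda V_{22}=4\big(k_{T/4}(\epsilon_1)+\lambda V_{11}\big)$. So $T_{c,2}=4T_{c,1}$ for all $\lambda$, and $\sD=\diag(\log4,0)$. For fixed $y\in\R$, \eqref{eq:cross} gives
\begin{equation}\label{eq:hyperbola}
\lim_{\lambda\to0}\log\frac{T_c(\lambda,\lambda|\fe|y)}{T_c(\lambda,0)}=\sqrt{y^2+(\log2)^2}-\log2 .
\end{equation}
The first line of \eqref{eq:HLL}, with error constants independent of $\lambda$, would make this limit linear in $y>0$. It therefore fails for this model, whatever the value of $A_1^+$. At each fixed $\lambda$ the enhancement is quadratic, by Theorems \ref{thm:all} and \ref{thm:strict}(i).
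\end{ex}

Our last result gives $T_c$ itself. It needs no sign condition on $\fe$, and it allows $|\kappa|$ to be of order $1/\lambda$. Under \eqref{eq:moment}, define for small $g:=\lambda(1+|\kappa|)$
\begin{equation}\label{eq:Tmatrix}
\cT:=\sum_{k=0}^\infty(-1)^k\lambda^{k+1}FU_\kappa(MU_\kappa)^kF^*=\lambda\cV_\kappa-\lambda^2\cW_\kappa+\dots,\qquad\ft:=\inf\spec\cT .
\end{equation}

\begin{thm}[Weak coupling to all orders]\label{thm:series}
Suppose that Assumption \ref{ass:FS} and \eqref{eq:moment} hold. There are $g_0,C>0$ such that for $g\le g_0$ we have $T_c(\lambda,\kappa)>0$ if and only if $\ft<0$, and in that case
\begin{equation}\label{eq:allorders}
\Big|\log T_c(\lambda,\kappa)-\frac1\ft\Big|\le C\frac{g^2}{\ft^2}\,\ee^{-\theta/|\ft|}.
\end{equation}
In particular, for each fixed $\kappa$ with $\fe(\kappa)<0$,
\begin{equation}\label{eq:Laurent}
\log T_c(\lambda,\kappa)=\frac1{\lambda\fe(\kappa)}+\frac{\fw(\kappa)}{\fe(\kappa)^2}+\sum_{k=1}^\infty c_k(\kappa)\lambda^k+O(\ee^{-c/\lambda})
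\end{equation}
as $\lambda\downarrow0$, where the series has a positive radius of convergence.
\end{thm}

\begin{remark}[The case $T_*=0$]
Theorem \ref{thm:all} has no analog for $T_*=0$. For example, suppose that $V^\dg\ge0$ and Assumption \ref{ass:FS} holds. Then $H_T(\kappa)\ge0$ whenever $\lambda|\kappa|\|G_T\|\le1$. Lemma \ref{lem:lowT} thus gives $T_c\le\ee^{-c/(\lambda|\kappa|)}$ for small $\kappa$, which is smaller than any power of $|\kappa|$. Theorem \ref{thm:series} covers the onset of superconductivity from $T_*=0$ at weak coupling. We do not describe it at strong coupling.
\end{remark}

\section{Proofs}\label{sec:proofs}

We will use the elementary bounds
\begin{equation}\label{eq:k}
\max\{|e|,2T\}\le k_T(e)\le|e|+2T,\qquad0<\partial_Tk_T(e)\le2 .
\end{equation}
Moreover, $k_T(e)-|e|=2|e|/(\ee^{|e|/T}-1)$ is analytic in $\tRe T>0$ and bounded by $2/\tRe(1/T)$. Hence $T\mapsto K_T-|\epsilon|$ is an analytic family of bounded operators.

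By the Sobolev and Rellich theorems, $v:\cQ\to L^2$ is compact. So each $V_{ab}$ is relatively form compact, in particular infinitesimally form bounded, and the essential spectrum of $H_T(\kappa)$ lies in $[2T,\infty)$.

Finally, $V^\od\alpha\in L^1$ for $\alpha\in\cQ$. A non-zero $L^1$ function pairs non-trivially with some $\beta$ with $\hat\beta\in C_c^\infty$, and such $\beta$ lie in $\cQ$. So $V^\od\alpha$ vanishes as a functional on $\cQ$ only if it vanishes almost everywhere.

\begin{lemma}[{cf.~\cite{HHSS}}]\label{lem:basic}
For $T>0$, the number $f(T):=\inf\spec H_T(\kappa)$ has the same sign as $T-T_c$. If $T_c>0$, then $0$ is an isolated eigenvalue of $H_{T_c}(\kappa)$ of finite multiplicity.
\end{lemma}

\begin{proof}
By \eqref{eq:k}, $f$ is continuous and non-decreasing. It is positive for large $T$, because $K_T\ge\frac12|\epsilon|+T$. If $f(T)=0$, then $0$ lies below the essential spectrum and is a discrete eigenvalue. Testing with an eigenfunction and using $\partial_Tk_T>0$ gives $f(T')<0$ for all $T'<T$. So $f$ has at most one zero, and the claims follow.
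\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
(i) If $H_T(\kappa)\ge0$, then testing with functions in a single band gives $H_T(0)\ge0$. Hence $H_T(t\kappa)=tH_T(\kappa)+(1-t)H_T(0)\ge0$. If $T=T_c(\lambda,\kappa)>T_*$, then $H_T(0)\ge c>0$ by Lemma \ref{lem:basic}. So $H_T(t\kappa)\ge(1-t)c$, and $T_c(\lambda,t\kappa)<T$.

(ii) Let $V_{ba}\not\equiv0$ with $b\ne a$. Take $\phi\ne0$ in band $a$ with $\hat\phi\in C_c^\infty$. Since $\phi$ is real analytic, $V_{ba}\phi\not\equiv0$. So there is $\beta\in\cQ$ in band $b$ with $\ip{\beta}{V^\od\phi}>0$, and the trial functions $\phi\mp\beta$ show that $\nu^\pm>0$. For $0<\delta<1$ and $\pm\kappa>0$, \eqref{eq:k} gives
\[
H_T(\kappa)\ge2(1-\delta)T-C_\delta-\lambda|\kappa|\nu^\pm,\qquad\ip{\psi}{H_T(\kappa)\psi}\le2T+C_\psi+\lambda\kappa\ip{\psi}{V^\od\psi}
\]
for normalized $\psi\in\cQ$. These bound $T_c/|\kappa|$ from above and from below. Let $|\kappa|\to\infty$, and then optimize over $\delta$ and $\psi$.
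\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Write $T=T_*\ee^s$, $H_*:=H_{T_*}(0)$ and
\[
X:=H_T(\kappa)-H_*=sJ+\lambda\kappa V^\od+O(s^2).
\]
This is a bounded form on $\cQ$, jointly analytic in $(s,\kappa)$ near $0$. Let $\cQ_\perp:=\{\beta\in\cQ:\beta\perp\cN\}$. We have $H_*\ge c$ on $\cQ_\perp$, and $H_*\ge\frac12|\epsilon|-C$. So $H_*$ is coercive on $\cQ_\perp$ in the norm of $\cQ$. The same holds for $H_*+X$ when $s$ and $\kappa$ are small.

For $\alpha\in\cN$, minimize $\ip{\alpha+\beta}{H_T(\kappa)(\alpha+\beta)}$ over $\beta\in\cQ_\perp$. The minimum is
\[
\cE(s,\kappa)[\alpha]:=\ip{\alpha}{X\alpha}-\ip{X\alpha}{(H_*+X)_\perp^{-1}X\alpha},
\]
where $(H_*+X)_\perp:\cQ_\perp\to\cQ_\perp^*$ is the restricted form. By Lemma \ref{lem:basic},
\begin{equation}\label{eq:crit}
T_*\ee^s\ge T_c(\lambda,\kappa)\quad\Longleftrightarrow\quad\cE(s,\kappa)\ge0\ \text{ on }\cN .
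\end{equation}
The matrix $\cE$ is analytic in $(s,\kappa)$ and Hermitian for real arguments. As forms on $\cN$,
\begin{equation}\label{eq:Eexp}
\cE(s,\kappa)=sJ+\lambda\kappa V^\od-\lambda^2\kappa^2\cR+O(s^2+|s\kappa|+|\kappa|^3),
\end{equation}
and $J$ is positive definite on $\cN$. Put $\mu(s,\kappa):=\min_{0\ne\alpha\in\cN}\cE(s,\kappa)[\alpha]/\ip{\alpha}{J\alpha}$.

\emph{Case (i).} The form $V^\od$ vanishes on each $\cN_a$. So at least two bands are dominant, and the form has trace zero on $\cN$. Being non-zero, it takes both signs, whence $B_1^\pm>0$. By \eqref{eq:Eexp}, $\mu=s-B_1^{\sgn\kappa}|\kappa|+O(s^2+\kappa^2)$. For large $C$ and small $\kappa\neq0$, $\mu$ therefore has the sign $\pm$ at $s=B_1^{\sgn\kappa}|\kappa|\pm C\kappa^2$. The claim follows from \eqref{eq:crit}.

\emph{Case (ii).} For some $\alpha\in\cN$, the functional $V^\od\alpha$ is non-zero on $\cQ$ and zero on $\cN$. It is then non-zero on $\cQ_\perp$, so $\cR[\alpha]>0$ and $B_2>0$. Now $\mu=s-B_2\kappa^2+O(s^2+|s\kappa|+|\kappa|^3)$, and we evaluate at $s=B_2\kappa^2\pm C|\kappa|^3$.

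\emph{Case (iii).} Here $\cE(0,\kappa)=0$, so $T_c\le T_*$. Proposition \ref{prop:mono}(i) gives equality.

\emph{Analyticity.} Let $N=\dim\cN$. The function $\det\cE(s,0)$ has a zero of order exactly $N$ at $s=0$. By the Weierstrass preparation theorem, for small $s_0$ and then small $\kappa$, the zeros of $\det\cE(\cdot,\kappa)$ in $|s|<s_0$ are the roots of a monic polynomial of degree $N$ with coefficients analytic in $\kappa$.

For real $\kappa$ and $s\in[-s_0,s_0]$ we have $\partial_s\cE>0$, and $\cE(-s_0,\kappa)<0<\cE(s_0,\kappa)$. So each of the $N$ eigenvalues of $\cE$ crosses zero once, and all $N$ roots are real. A Puiseux series that is real for both signs of $\kappa$ contains only integer powers (Rellich's argument, cf.~\cite[Section II.6.1]{Kato}). The roots can therefore be labeled analytically in $\kappa$. By \eqref{eq:crit}, $\log(T_c/T_*)$ is the largest of them. It coincides with a single analytic root on each side of $0$.
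\end{proof}

The first part of Theorem \ref{thm:strict} rests on the following unique continuation property.

\begin{lemma}\label{lem:ucp}
Let $\epsilon$ be an elliptic polynomial satisfying Assumption \ref{ass:disp}, let $W\in L^1\cap L^{p_V}$, and let $T>0$. If $0\ne\alpha\in\cQ$ solves the one-band equation $(K_T+W)\alpha=0$, then $\alpha(x)\ne0$ for almost every $x$.
\end{lemma}

\begin{proof}
Write $k_T(e)=e+b_T(e)$ with $b_T(e):=2e/(\ee^{e/T}-1)$. This function is positive on all of $\R$, and $b_T(\epsilon(p))\le C\ee^{-cp^2}$. Hence $h:=b_T(\epsilon(-\ii\nabla))\alpha$ is real analytic and not identically zero. The equation reads
\begin{equation}\label{eq:local}
\epsilon(-\ii\nabla)\alpha+W\alpha=-h .
\end{equation}
By the Sobolev and H\"older inequalities, $W\alpha\in L^q_{\rm loc}$, with $q=6/5$ for $d=3$, some $q>1$ for $d=2$, and $q=1$ for $d=1$. Let $\ell$ be the degree of $\epsilon$. Then $\alpha\in W^{\ell,q}_{\rm loc}$. For $d\ge2$ this is interior $L^q$ regularity for elliptic operators with constant coefficients \cite[Section 7.9]{Hor}. For $d=1$ it follows from Duhamel's formula.

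The gradient of a $W^{1,1}_{\rm loc}$ function vanishes almost everywhere on the zero set of that function \cite[Theorem 6.19]{LL}. By iteration, all derivatives of $\alpha$ of order at most $\ell$ vanish almost everywhere on $Z:=\{\alpha=0\}$. So the left side of \eqref{eq:local} vanishes almost everywhere on $Z$, and so does $h$. The zero set of a non-zero real analytic function is a null set. Hence so is $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}(i)]
If no dominant band is coupled, we are in case (iii) of Theorem \ref{thm:all}. Otherwise, let $a$ be dominant with $V_{ba}\not\equiv0$ for some $b\ne a$, and let $0\ne\alpha\in\cN_a$. Lemma \ref{lem:ucp} gives $V_{ba}\alpha\not\equiv0$, so we are in case (i) or (ii). Thus $T_c>T_*$ for small $\kappa\ne0$, and by Proposition \ref{prop:mono}(i) for all $\kappa\ne0$.
\end{proof}

For the rest of this section Assumption \ref{ass:FS} holds, $T\le1$ and $L_T:=\log(1/T)$. We need two lemmas, whose proofs are postponed to the end of the section. The first concerns the derivative $\Lambda_T:=-T\partial_TG_T$.

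\begin{lemma}\label{lem:lowT}
The function $\rho(T):=\sup_{0<t\le T}\|\Lambda_t-F^*F\|$ is finite on $(0,1]$ and tends to $0$ as $T\to0$. Under \eqref{eq:moment}, $\rho(T)\le CT^\theta$. Consequently,
\begin{equation}\label{eq:Mbounds}
\|M_T-M_{T'}\|\le\int_T^{T'}\rho(t)\frac{\ud t}{t}\quad(T\le T'),\qquad\|M_T\|\le m(T):=\|G_1\|+\int_T^1\rho(t)\frac{\ud t}t ,
\end{equation}
and $m(T)=o(L_T)$ as $T\to0$. Under \eqref{eq:moment}, $m$ is bounded and $\|M_T-M\|\le CT^\theta$.
\end{lemma}

Recall that $g=\lambda(1+|\kappa|)$. Whenever $g\,m(T)\le\frac12$, define the compact self-adjoint operator
\[
\cT_T(\kappa):=\lambda FU_\kappa(1+\lambda M_TU_\kappa)^{-1}F^*,\qquad\ft_T(\kappa):=\inf\spec\cT_T(\kappa).
\]
The resolvent identity gives
\begin{equation}\label{eq:Tbounds}
\|\cT_T(\kappa)-\lambda\cV_\kappa\|\le Cg^2m(T),\qquad\|\cT_T(\kappa)-\cT_{T'}(\kappa)\|\le Cg^2\|M_T-M_{T'}\| .
\end{equation}

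\begin{lemma}[{cf.~\cite[Proposition 1]{HS10}}]\label{lem:BS}
Let $0<T_-<1$ and $g\,m(T_-)\le\frac12$, and let $T\in[T_-,1)$.
\begin{enumerate}[(i)]
\item There is a linear bijection $u\mapsto\alpha$ from $\ker(1+L_T\cT_T(\kappa))$ to $\ker H_T(\kappa)$ such that $v\alpha=(1+\lambda M_TU_\kappa)^{-1}F^*u$. For $\kappa=0$ it preserves the bands.
\item We have $T_c<1$. If $1+L_T\ft_T(\kappa)\le0$, then $T_c\ge T$. If $T_c\ge T_-$, then $\log T_c=1/\ft_{T_c}(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:series}]
Since $m$ is bounded, for small $g_0$ the series \eqref{eq:Tmatrix} converges and Lemma \ref{lem:BS} applies for every $T_->0$. By \eqref{eq:Tbounds}, $|\ft_T(\kappa)-\ft|\le Cg^2T^\theta$. If $\ft<0$, then $1+L_T\ft_T(\kappa)<0$ for small $T$, so $T_c>0$.

Conversely, let $T_c>0$ and $L:=\log(1/T_c)$. Since $L\ft_{T_c}(\kappa)=-1$,
\[
|1+L\ft|\le Cg^2L\ee^{-\theta L}\le\tfrac12
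\]
if $g_0$ is small. Hence $\ft<0$, $\frac12\le L|\ft|\le\frac32$, and $|L-1/|\ft||\le Cg^2L^2\ee^{-\theta L}$. The right side of the last inequality is bounded, so $\ee^{-\theta L}\le C\ee^{-\theta/|\ft|}$. This proves \eqref{eq:allorders}.

Now fix $\kappa$ with $\fe(\kappa)<0$. Then $\cT/\lambda$ is an analytic self-adjoint family near $\lambda=0$, and $\fe(\kappa)$ is a discrete eigenvalue of its value $\cV_\kappa$ at $\lambda=0$. By Rellich's theorem \cite[Section VII.3]{Kato}, the eigenvalues emerging from it are analytic in $\lambda$. For small $\lambda>0$ one of them is the lowest. So $\ft/\lambda=\fe(\kappa)-\lambda\fw(\kappa)+\dots$ is a convergent power series. Inserting it in \eqref{eq:allorders} gives \eqref{eq:Laurent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
All estimates are uniform in $|\kappa|\le\kappa_0$ and small $\lambda$.

\emph{Step 1: A priori bounds.} Let $T_-:=\exp(-2/(\lambda|\fe|))$. By Lemma \ref{lem:lowT}, $\lambda m(T_-)\to0$ as $\lambda\to0$. Trial vectors in a single band show that $\fe(\kappa)\le\fe$. So \eqref{eq:Tbounds} gives
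\begin{equation}\label{eq:apriori}
-C_0\lambda\le\ft_T(\kappa)\le\tfrac34\lambda\fe\qquad\text{for }T_-\le T\le1 .
\end{equation}
In particular $1+L_{T_-}\ft_{T_-}(\kappa)<0$. Lemma \ref{lem:BS} and Proposition \ref{prop:mono} now yield
\[
T_-\le T_*\le T_c\le T_+:=\ee^{-1/(C_0\lambda)}.
\]
Set $\eta:=\lambda m(T_-)+\rho(T_+)$. Then $\eta\to0$, and $\eta\le C\lambda$ under \eqref{eq:moment}.

\emph{Step 2: Freezing the temperature.} Let $s:=\log(T_c/T_*)\ge0$. By \eqref{eq:Mbounds}, $\|M_{T_c}-M_{T_*}\|\le\eta s$. With \eqref{eq:Tbounds} and \eqref{eq:apriori}, this gives
\[
\log T_c=\frac1{\ft_{T_c}(\kappa)}=\frac1{\ft_{T_*}(\kappa)}+O(\eta s).
\]
Put $Y_\kappa:=\lambda^{-1}\cT_{T_*}(\kappa)$ and $E(\kappa):=\inf\spec Y_\kappa$. Subtracting $\log T_*=1/\ft_{T_*}(0)$, we obtain a formula with a purely relative error:
\begin{equation}\label{eq:frozen}
\lambda s=(1+O(\eta))\,\frac{E(0)-E(\kappa)}{E(0)E(\kappa)} .
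\end{equation}

\emph{Step 3: The detuning.} Write $M_*:=M_{T_*}$, so that $\lambda\|M_*\|\le\eta$. We have the identity
\[
Y_\kappa-Y_0=\kappa F(1+\lambda U_\kappa M_*)^{-1}U^\od(1+\lambda M_*U^\dg)^{-1}F^* .
\]
Replacing $U_\kappa$ by $U^\dg$ on the right, we get
\begin{equation}\label{eq:Y}
Y_\kappa=Y_0+\kappa Y'+O(\eta\kappa^2),\qquad Y_0=\cV^\dg+O(\eta),\qquad Y'=\cV^\od+O(\eta),
\end{equation}
where $Y_0$ is diagonal and $Y'$ is off-diagonal in the band index.

Let $P_\lambda$ be the spectral projection of $Y_0$ for the eigenvalues near $\fe$. Since $\fe$ is an isolated eigenvalue of $\cV^\dg$, we have $P_\lambda=P+O(\eta)$. The operator
\[
\Theta:=(P_\lambda P+P_\lambda^\perp P^\perp)\big(1-(P_\lambda-P)^2\big)^{-1/2}=1+O(\eta)
\]
is a diagonal unitary with $\Theta^*P_\lambda\Theta=P$ \cite[Section I.4.6]{Kato}. We replace $Y_\kappa$ and $Y'$ by $\Theta^*Y_\kappa\Theta$ and $\Theta^*Y'\Theta$. This preserves $E(\kappa)$ and \eqref{eq:Y}, and now $Y_0$ commutes with $P$. Define
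\[
\sD_\lambda:=\frac1{\lambda\fe^2}\,(Y_0-E(0))\big|_{\cL}\ge0 .
\]
Then $\lambda\|\sD_\lambda\|\le C\eta$. All ground states of $Y_0$ lie in $\cL$, so Lemma \ref{lem:BS}(i) gives $\dim\ker\sD_\lambda=\dim\cN$.

\emph{Step 4: Proof of \eqref{eq:uniform}.} We compare
\[
X_\kappa:=Y_\kappa-E(0)\qquad\text{and}\qquad\tilde X_\kappa:=\cV_\kappa+\lambda\fe^2\sD_\lambda P-\fe .
\]
Their lowest eigenvalues are $E(\kappa)-E(0)$ and $\xi:=\tilde\fe(\kappa)-\fe$. At $\kappa=0$ both operators commute with $P$, agree on $\cL$, have lowest eigenvalue $0$, and are bounded below by some $c>0$ on $\cL^\perp$. In particular, by \eqref{eq:Y},
\[
X_\kappa-\tilde X_\kappa=P^\perp Z_0P^\perp+\kappa Z_1+O(\eta\kappa^2),\qquad\|Z_0\|+\|Z_1\|\le C\eta,
\]
with $Z_1$ off-diagonal.

Let $\psi$ be a normalized ground state of $X_\kappa$ or of $\tilde X_\kappa$. Both operators differ from their values at $\kappa=0$ by $O(\kappa)$, so the eigenvalue is $O(\kappa)$. Applying $P^\perp$ to the eigenvalue equation gives $\|P^\perp\psi\|\le C|\kappa|$. If only one band is leading, then $PZP=0$ for every off-diagonal $Z$. In either case we conclude that
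\[
|\kappa\ip{\psi}{Z\psi}|\le C\|Z\|\,|\kappa|^j\qquad\text{for all off-diagonal }Z .
\]
Hence $|\ip{\psi}{(X_\kappa-\tilde X_\kappa)\psi}|\le C\eta|\kappa|^j$. Using the ground state of each operator as a trial state for the other, we find
\[
E(\kappa)-E(0)=\xi+O(\eta|\kappa|^j).
\]
The choice $Z=\cV^\od$, together with $\tilde X_0\ge0$, gives $\xi\ge-C|\kappa|^j$. A single-band trial vector in $\ker\sD_\lambda$ gives $\xi\le0$. Since $E(0)=\fe+O(\eta)$ and $E(\kappa)=\tilde\fe(\kappa)+O(\eta)$, formula \eqref{eq:frozen} becomes \eqref{eq:uniform}.

\emph{Step 5: Proof of \eqref{eq:cross}.} Since $\min\spec\sD_\lambda=0$, we have $|\max\spec(\kappa^j\sA_j-\lambda\sD_\lambda)|\le C|\kappa|^j$. So it suffices to treat $|\kappa|$ below a small constant independent of $\lambda$. Then $\tilde X_\kappa-\xi$ is strictly positive on $\cL^\perp$. By the Schur complement formula, $\xi$ is the lowest eigenvalue on $\cL$ of
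\[
\lambda\fe^2\sD_\lambda+\kappa P\cV^\od P-\kappa^2P\cV^\od P^\perp\big[P^\perp(\cV_\kappa-\tilde\fe(\kappa))P^\perp\big]^{-1}P^\perp\cV^\od P .
\]
This operator equals $\fe^2(\lambda\sD_\lambda-\kappa\sA_1-\kappa^2\sA_2)+O(|\kappa|^3)$, and $\sA_1=0$ if $j=2$. Together with $1/\tilde\fe(\kappa)-1/\fe=-\xi/\fe^2+O(\xi^2)$, this proves \eqref{eq:cross}.

\emph{Step 6: The limit of the detuning.} Assume \eqref{eq:moment}. Before conjugation, $Y_0=\cV^\dg-\lambda\cW_0+O(\lambda^2)$. Since $(\cV^\dg-\fe)P=0$ and $\Theta=1+O(\lambda)$, we have $P\Theta^*(\cV^\dg-\fe)\Theta P=O(\lambda^2)$. So after conjugation, $Y_0|_\cL=\fe-\lambda P\cW_0P+O(\lambda^2)$, which gives $\sD_\lambda=\sD+O(\lambda)$.

Finally, let $\cL_a$ be spanned by a unit vector $u_a$. Apply \eqref{eq:Laurent} to the decoupled system and to band $a$ alone, and subtract. This gives $\log(T_*/T_{c,a})=\fe^{-2}(\fw(0)-\ip{u_a}{\cW_0u_a})+O(\lambda)$.
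\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}(ii)]
We use Step 1 above with $\kappa_0=1$. Let $a$ be a dominant band. By Lemma \ref{lem:BS}(i), there is $\alpha\in\cN_a$ with $v\alpha=F^*u+O(\eta)$, where $u$ is a normalized ground state of $\cT_{T_*}(0)$ in band $a$. By \eqref{eq:Tbounds}, $(\cV^\dg-\fe)u=O(\eta)$. So for small $\lambda$ the band $a$ is leading, and
\[
v\alpha=v\fF^\dagger u_0+O(\eta)\quad\text{in }L^2,\qquad\text{for some unit vector }u_0\in\cL_a .
\]

Choose $b\ne a$ with $V_{ba}\not\equiv0$. As in \cite[Corollary 1]{HS10}, the function $\fF^\dagger u_0$ is real analytic and non-zero, so $V_{ba}\fF^\dagger u_0\not\equiv0$. Hence there is $\beta\in\cQ$ in band $b$ with $\tRe\ip{\beta}{V^\od\fF^\dagger u_0}>2$. The unit sphere of $\cL_a$ is compact, so $\beta$ can be taken from a finite set that does not depend on $\lambda$. For small $\lambda$ and $T\le1$ we thus have
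\[
\tRe\ip{\beta}{V^\od\alpha}\ge1,\qquad\ip{\beta}{H_T(0)\beta}\le C_1 .
\]

Let $T_*\le T\le2T_*$. Since $k_T/T$ decreases in $T$, we have $K_T\le2K_{T_*}$, and so
\[
K_{T_*}^{-2}(K_T-K_{T_*})\le2(K_{T_*}^{-1}-K_T^{-1}).
\]
Now $\alpha=-\lambda K_{T_*}^{-1}vU^\dg v\alpha$, and $\|\Lambda_t\|$ is bounded for $t\le 1$ by Lemma \ref{lem:lowT}. Therefore
\[
\ip{\alpha}{H_T(0)\alpha}=\ip{\alpha}{(K_T-K_{T_*})\alpha}\le2\lambda^2\|G_{T_*}-G_T\|\,\|v\alpha\|^2\le C_2\lambda^2\log(T/T_*).
\]
For $\psi:=\alpha-(\lambda\kappa/C_1)\beta$ we obtain
\[
\ip{\psi}{H_T(\kappa)\psi}\le\lambda^2\big(C_2\log(T/T_*)-\kappa^2/C_1\big).
\]
If $\kappa\ne0$ and $0<c<\min\{1,1/(C_1C_2)\}$, this is negative at $T=(1+c\kappa^2)T_*$.
\end{proof}

We are left with the two postponed lemmas.

\begin{proof}[Proof of Lemma \ref{lem:lowT}]
All operators involved are diagonal, so we consider one band and drop its index. We have $\Lambda_T=v\,\delta_T(\epsilon)\,v$, where
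\[
\delta_T(e):=\frac1{2T\cosh^2(e/2T)},\qquad\int_\R\delta_T(e)\ud e=2,\qquad\int_\R|e|\,\delta_T(e)\ud e\le CT .
\]
By Assumption \ref{ass:FS}, for small $\tau>0$ the set $\{|\epsilon|\le\tau\}$ is a compact subset of the interior of $\Omega$. For $|e|\le\tau$ and $z\in\R^d$, put
\[
\varphi(e,z):=(2\pi)^{-d}\int_{\{\epsilon=e\}}\frac{\ee^{\ii p\cdot z}}{|\nabla\epsilon(p)|}\ud\omega(p).
\]
As in \cite{HS10}, apply the divergence theorem between two level sets to the $C^1$ vector field $\ee^{\ii p\cdot z}\nabla\epsilon/|\nabla\epsilon|^2$. It gives
\[
|\varphi(e,z)-\varphi(0,z)|\le C(1+|z|)\,\big|\{|\epsilon|\le|e|\}\big| .
\]
The case $z=0$ shows that $|\varphi(e,z)|\le\varphi(e,0)\le C$. By the co-area formula, the volume on the right is then at most $C|e|$. Hence
\[
|\varphi(e,z)-\varphi(0,z)|\le C\min\{1,|e|(1+|z|)\}.
\]

For $|e|>\tau$ and $T\le1$ we have $\delta_T(e)\le2T^{-1}\ee^{-\tau/2T}\ee^{-|e|/2}\le CT\ee^{-|e|/2}$. Also, $\ee^{-|\epsilon(p)|/2}$ is integrable. By the co-area formula, $\Lambda_T-F^*F$ therefore has the kernel $v(x)r_T(x-y)v(y)$ with
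\[
r_T(z)=\int_{-\tau}^\tau\delta_T(e)\big(\varphi(e,z)-\varphi(0,z)\big)\ud e+O(T),\qquad|r_T(z)|\le C\min\{1,T(1+|z|)\}.
\]
Estimating the operator norm by the Hilbert--Schmidt norm, we get
\[
\rho(T)^2\le C\iint w(x)w(y)\min\{1,T(1+|x-y|)\}^2\ud x\ud y .
\]
This tends to $0$ by dominated convergence. Under \eqref{eq:moment} it is $O(T^{2\theta})$, because $\min\{1,t\}\le t^\theta$. The remaining claims follow from $M_T=G_1+\int_T^1(\Lambda_t-F^*F)\ud t/t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:BS}]
We suppress $\kappa$. (i) The maps $\alpha\mapsto f=v\alpha$ and $f\mapsto\alpha=-\lambda K_T^{-1}vUf$ are mutually inverse bijections between $\ker H_T$ and $\ker(1+\lambda G_TU)$. By \eqref{eq:defs}, the equation $(1+\lambda G_TU)f=0$ is equivalent to
\[
f=(1+\lambda M_TU)^{-1}F^*u,\qquad u=-\lambda L_TFUf .
\]
Eliminating $f$ gives $u=-L_T\cT_Tu$. Conversely, each solution $u$ of this equation determines a unique such $f$. For $\kappa=0$ all these maps are diagonal.

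(ii) We have $\|\lambda K_1^{-1/2}vUvK_1^{-1/2}\|\le g\|G_1\|\le\frac12$. So $H_1\ge\frac12K_1$, and $T_c<1$. The function $\chi(T):=1+L_T\ft_T$ is continuous on $[T_-,1]$, and $\chi(1)=1$. If $\chi(T)=0$, then $\ft_T$ is negative and hence an eigenvalue of the compact operator $\cT_T$. By (i), $H_T$ then has a kernel, which is impossible for $T>T_c$. So $\chi(T)>0$ whenever $T>T_c$.

If $T_c\ge T_-$, continuity gives $\chi(T_c)\ge0$. Since $H_{T_c}$ has a kernel, (i) gives $\chi(T_c)\le0$. Thus $\chi(T_c)=0$, that is, $\log T_c=1/\ft_{T_c}$.
\end{proof}

\begin{remark}[Lattice models]\label{rem:lattice}
Replace position space by $\Z^d$, for any $d\ge1$, and momentum space by the torus. Let the $\epsilon_a$ be bounded, measurable and even, and let $V_{ab}=V_{ba}\in\ell^1(\Z^d)$ be real and even. Then $\cQ=\ell^2$ and multiplication by $v$ is compact. This replaces the Sobolev and Rellich theorems. The positivity of $\nu^\pm$ follows by testing with finitely supported functions. Under Assumption \ref{ass:FS}, the proof of Lemma \ref{lem:lowT} applies on the torus, with sums in place of the integrals over $x$ and $y$.

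The proofs of Proposition \ref{prop:mono} and of Theorems \ref{thm:all}, \ref{thm:weak} and \ref{thm:series} use nothing else about $\R^d$, so these results hold on the lattice. In particular, Theorem \ref{thm:all} allows van Hove singularities at the Fermi level. Theorem \ref{thm:strict} relies on analyticity in $x$, and we do not claim it for lattices.
\end{remark}

\appendix
\section{A model with a threshold}\label{app:threshold}

Here we prove Theorem \ref{thm:strict}(iii). The idea is to cut off the Cooper pair wave function of a Sommerfeld band, and then to adjust the dispersion relation so that the cut-off function is again a ground state. Let $d=1$, $\lambda>0$ and $V_{11}(x)=-\ee^{-|x|}$. In momentum space, $-\lambda V_{11}$ acts by convolution with $I(p):=\lambda/(\pi(1+p^2))$.

\emph{The Sommerfeld band.} For the dispersion relation $p^2-1$, consider the trial functions $\hat\psi(p)=1_{\{|p|<2\}}/k_T(p^2-1)$. Their energy is at most $N_T-cN_T^2$, where $N_T:=\int\hat\psi\to\infty$ as $T\to0$. So the critical temperature of this band is positive. We call it $T$ and write $K(p):=k_T(p^2-1)$.

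Since $I>0$, replacing $\hat\alpha$ by $|\hat\alpha|$ does not raise the energy. So there is an even ground state $\alpha$ with $\hat\alpha\ge0$. It satisfies
\[
K\hat\alpha=h:=I*\hat\alpha .
\]
As $\alpha\in H^1$, we have $\hat\alpha\in L^1$. Thus $h$ and $\hat\alpha$ are positive and smooth with bounded derivatives. Moreover $\hat\alpha\le C\langle p\rangle^{-2}$, which gives $h\asymp\langle p\rangle^{-2}$ and then $\hat\alpha\asymp\langle p\rangle^{-4}$.

\emph{The cut-off.} Take an even $\zeta\in C_c^\infty(-1,1)$ with $\hat\zeta\ge0$ and $\zeta(0)=1$. For $R\ge1$ set $\alpha_R(x):=\zeta(x/R)\alpha(x)$. Then $\hat\alpha_R=\phi_R*\hat\alpha$, where $\phi_R=R\phi(R\,\cdot)$ for a probability density $\phi$ in the Schwartz class. Define
\[
\tilde K:=\frac{I*\hat\alpha_R}{\hat\alpha_R}=\frac{\phi_R*h}{\phi_R*\hat\alpha}.
\]
Numerator and denominator are positive Fourier transforms of even, compactly supported functions. So $\tilde K$ is even and real analytic. Peetre's inequality $\langle p-q\rangle^{\pm1}\le\sqrt2\langle p\rangle^{\pm1}\langle q\rangle$ gives $\tilde K\asymp\langle p\rangle^2$, uniformly in $R\ge1$. Also, $\tilde K\to K$ in $C^2_{\rm loc}$ as $R\to\infty$.

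The function $K$ attains its minimum only at $\pm1$, and non-degenerately. Hence, for a large fixed $R$, the function $\tilde K$ attains its minimum $2\tilde T>0$ at exactly two points $\pm\tilde p\ne0$, again non-degenerately.

\emph{The new dispersion relation.} The function $\sigma(e):=\sgn(e)(k_{\tilde T}(e)-2\tilde T)^{1/2}$ is a real analytic diffeomorphism of $\R$. Set
\[
\epsilon_1(p):=\sigma^{-1}\Big(\sgn(|p|-\tilde p)\,\big(\tilde K(p)-2\tilde T\big)^{1/2}\Big).
\]
Then $\epsilon_1$ is even and real analytic, its only zeros are simple ones at $\pm\tilde p$, and $k_{\tilde T}(\epsilon_1)=\tilde K$. By \eqref{eq:k}, $\epsilon_1\asymp p^2$ at infinity. The definition of $\tilde K$ gives the ground state representation
\[
\ip{\psi}{(\tilde K+\lambda V_{11})\psi}=\frac12\iint I(p-q)\,\hat\alpha_R(p)\hat\alpha_R(q)\left|\frac{\hat\psi(p)}{\hat\alpha_R(p)}-\frac{\hat\psi(q)}{\hat\alpha_R(q)}\right|^2\ud p\ud q .
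\]
So this operator is non-negative, and its kernel is spanned by $\alpha_R$. By Lemma \ref{lem:basic}, the band with dispersion relation $\epsilon_1$ has critical temperature $\tilde T$.

Finally, let $\epsilon_2(p)=p^2-1$, $V_{22}=0$ and $V_{12}=1_{\{R<|x|<R+1\}}$. Then $T_*=\tilde T>0$. Band $1$ is the only dominant band, and it is coupled. But $V_{21}\alpha_R\equiv0$, so we are in case (iii) of Theorem \ref{thm:all}. \qed

\section{Notation}\label{app:notation}

\begin{itemize}
\item The Fourier transform is $\hat f(p)=(2\pi)^{-d/2}\int f(x)\ee^{-\ii p\cdot x}\ud x$. Surface measure is denoted by $\mathrm{d}\omega$; for $d=1$ it is counting measure. The adjoint $\fF^\dagger$ maps $\bigoplus_aL^2(S_a)$ to $L^\infty(\R^d;\C^n)$.
\item The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. For operators, $O(\cdot)$ refers to the norm. We write $\langle p\rangle=(1+p^2)^{1/2}$ and $P^\perp=1-P$.
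\item An operator is \emph{diagonal} (or band-diagonal) if it commutes with the projections onto the bands. It is \emph{off-diagonal} if all its diagonal blocks vanish.
\item A polynomial is \emph{elliptic} if its homogeneous part of highest degree has no zero in $\R^d\setminus\{0\}$.
\end{itemize}

\end{document}
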